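\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vnt}{\,\overline{\otimes}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Cocycles, moments and $L_p$-Fourier multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang, Xia and Yao proved that averaging along a cocycle of a measure-preserving action with QWEP crossed product does not increase the completely bounded norm of an $L_p$-Fourier multiplier. We give a short proof of their theorem for all $1\le p\le\infty$. It combines one Plancherel computation with the Weierstrass approximation theorem and Kirchberg's matrix approximation of QWEP algebras. It needs no Hilbert algebra computations, no embedding of the group von Neumann algebra and no conditional expectation onto it. It is also independent of the unpublished theorem of Junge used in the original proof.
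\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since Haagerup's work on free groups \cite{Haa79}, Fourier multipliers have been a basic source of approximation properties for group algebras. To compare a lattice with its ambient group, Haagerup \cite{Haa16} and Cowling and Haagerup \cite{CH89} induced completely bounded multipliers from the former to the latter. Cowling and Zimmer \cite{CZ89} and Jolissaint \cite{Jol00,Jol15} extended this induction to cocycles of group actions, and Ishan \cite{Ish21} to von Neumann couplings. These results concern $p=\infty$, where completely bounded multipliers are described by Hilbert space factorizations.

For finite $p$, Lafforgue and de la Salle \cite{LS11} induced Schur multipliers from lattices. Schur and Fourier multipliers have equal completely bounded norms on amenable groups \cite{NR11,CS15}, but a recent preprint shows that this fails on free groups \cite{GPPW26}. Fourier multipliers therefore need an argument of their own. One was found by Wang, Xia and Yao \cite{WXY25}, and the purpose of this note is to give a simpler one.

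Throughout, $G$ is a unimodular locally compact second countable group, $\lambda$ is its left regular representation and $\cL(G)=\lambda(G)''$. We put $\lambda(f)=\int_G f(g)\lambda_g\dd g$. A bounded symbol $\varphi$ on $G$ defines the Fourier multiplier $T_\varphi\colon\lambda(f)\mapsto\lambda(\varphi f)$. The same notation is used for a discrete group $H$.

\subsection*{Transference via cocycles}
Let $\theta$ be a measure-preserving action of $G$ on a finite measure space $(X,\mu)$. A \emph{cocycle} is a measurable map $\alpha\colon G\times X\to H$ such that
\begin{equation}\label{eq:cocycle}
\alpha(gs,x)=\alpha(g,sx)\,\alpha(s,x),\qquad g,s\in G,\ x\in X.
\end{equation}
It carries each $m\in\ell_\infty(H)$ to the symbol
\[
\widetilde m(g)=\frac1{\mu(X)}\int_X m(\alpha(g,x))\dd\mu(x),\qquad g\in G.
\]

\begin{theorem}[{\cite[Theorem 1.1]{WXY25}}]\label{thm:main}
Suppose that $L_\infty(X)\rtimes_\theta G$ is QWEP. For every cocycle $\alpha$ with values in a discrete group $H$, every $m\in\ell_\infty(H)$ and every $1\le p\le\infty$,
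\[
\|T_{\widetilde m}\|_{\cb(L_p(\cL(G)))}\le\|T_m\|_{\cb(L_p(\cL(H)))}.
\]
\end{theorem}

The proof in \cite{WXY25} takes place in the Hilbert algebra of $L_\infty(X)\rtimes(H\times G)$. It maps $C_c(G)$ to certain vectors, shows that these are left and right bounded, and checks that the map respects convolution and involution. The map is then extended to a normal trace-preserving embedding $\iota$ of $\cL(G)$. After a further boundedness lemma, the conditional expectation $\mathbb E$ onto $\cL(G)$ is computed, giving $T_{\widetilde m}=\mathbb E\circ(\id\otimes T_m)\circ\iota$. Finally $\id\otimes T_m$ is bounded by an unpublished theorem of Junge.

\subsection*{A proof by moments}
We replace all of these steps by the fact that \emph{$L_p$-norms can be read from moments}. The identity \eqref{eq:cocycle} says exactly that
\[
w_g=\sum_{h\in H}u_g\one_{\{\alpha(g,\cdot)=h\}}\otimes\lambda_h
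\]
is a unitary representation of $G$, where the $u_g$ are the canonical unitaries of the crossed product. Plancherel's formula shows that $\lambda(f)\mapsto w(f)$ preserves inner products. Since this map also preserves products and adjoints, it preserves moments, and hence all $L_p$-norms. The QWEP hypothesis lets us replace the coefficients of $w(f)$ by matrices with nearly the same moments. For matrix coefficients, the required estimate is the definition of the completely bounded norm. No conditional expectation is needed to return to $G$, because the $L_p$-norm of an operator $z$ can be tested on polynomials in $z$ and $z^*$.

The operators $w(f)$ are due to Wang, Xia and Yao: they are the values $\iota(\lambda(f))$. The representation $w$ is a cocycle version of the one in Fell's absorption principle. Such representations have been used together with QWEP to transfer multipliers to crossed products; see \cite{AK22} and the account in \cite{Zen26}. Lemma~\ref{lem:qwep} is a special case of Junge's theorem, whose published relative is \cite{Jun04}. Moment arguments of the kind we use are classical, and Lemma~\ref{lem:moments} and our proof of Lemma~\ref{lem:qwep} may well be known to experts. Our contribution is to show that they suffice for Theorem~\ref{thm:main}. Beyond standard facts about traces and crossed products, we quote only the results on QWEP in Section~\ref{sec:qwep}, which involve neither $L_p$-spaces nor multipliers.

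\subsection*{Extension from a lattice}
Section~\ref{sec:lattice} recalls how Theorem~\ref{thm:main} yields the noncommutative Jodeit theorem of \cite{WXY25}. The maximal inequalities in that paper use the embedding $\iota$ itself, and we do not revisit them.

\section{Preliminary definitions and facts}

\subsection{Noncommutative $L_p$-norms and multipliers}
Let $\cM$ be a von Neumann algebra with a normal semifinite faithful trace. All such traces are denoted by $\tau$, and $\tr$ is the normalized trace on a matrix algebra $\Mat_k$. For $z\in\cM$ and $p<\infty$ put $\|z\|_p=\tau(|z|^p)^{1/p}\in[0,\infty]$, and let $\|z\|_\infty$ be the operator norm. We write $\ip{z}{y}=\tau(y^*z)$, and $q$ is always the exponent conjugate to $p$. See \cite{PX03} for background.

For a unitary representation $\pi$ of $G$ and an integrable $f\colon G\to\Mat_k$, put $\pi(f)=\int_Gf(g)\otimes\pi_g\dd g$. The norm $\|T_\varphi\|_{\cb(L_p(\cL(G)))}$ is the least $C$ such that
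\[
\|\lambda(\varphi f)\|_p\le C\|\lambda(f)\|_p
\]
for all $k$ and all $f\in C_c(G,\Mat_k)$ with $\|\lambda(f)\|_p<\infty$. As usual, $T_\varphi$ is then extended by continuity, which means weak* continuity when $p=\infty$.

\subsection{Crossed products and Fourier coefficients}
We normalize $\mu(X)=1$, which does not change $\widetilde m$. The crossed product $L_\infty(X)\rtimes_\theta G$ is generated by $L_\infty(X)$ and a unitary representation $u$ of $G$ with $u_s^*\phi u_s=\phi(s\,\cdot)$ for $\phi\in L_\infty(X)$. Its canonical trace satisfies Plancherel's formula \cite[Chapter X, \S1]{Tak03}. That is, if $F,F'\colon G\times X\to\Mat_k$ are bounded, measurable and compactly supported in $g$, then $u(F)=\int_Gu_gF(g,\cdot)\dd g$ and $u(F')$ are square integrable and
\begin{equation}\label{eq:plancherel}
\ip{u(F)}{u(F')}=\int_G\int_X\tr\big(F'(g,x)^*F(g,x)\big)\dd\mu(x)\dd g.
\end{equation}
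When $X$ is a point, this is Plancherel's formula for $\cL(G)$.

An element $a\in\cM\vnt\cL(H)$ has Fourier coefficients $a_h=(\id\otimes\tau)(a(1\otimes\lambda_h^*))\in\cM$. They satisfy Parseval's formula
\begin{equation}\label{eq:parseval}
\|a\|_2^2=\sum_{h\in H}\|a_h\|_2^2 .
\end{equation}

As in \cite[Section 3]{WXY25}, the level sets of a cocycle are understood to form a countable partition. This is automatic if $H$ is countable or $X$ is a standard Borel space; for the second case see \cite[Section 4.3]{Sri98}.

\subsection{QWEP and matrix approximation}\label{sec:qwep}
A $C^*$-algebra is QWEP if it is a quotient of one with Lance's weak expectation property. If $\cM$ is QWEP, then so are $\Mat_k\otimes\cM$ and $e\cM e$ for every projection $e\in\cM$ \cite[Proposition 4.1]{Oza04}. We use the standard implication from QWEP to Connes embeddability in the following form.

\begin{theorem}[Kirchberg \cite{Kir93}; see {\cite[Section 6]{Oza04}}]\label{thm:kirchberg}
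Let $\cM$ be a QWEP von Neumann algebra with a faithful normal tracial state, and let $x_1,\dots,x_N\in\cM$. There are matrices $x_1^{(j)},\dots,x_N^{(j)}\in\Mat_{d_j}$, $j\ge1$, uniformly bounded in operator norm, such that for every noncommutative $*$-polynomial $Q$,
\[
\lim_{j\to\infty}\tr Q\big(x_1^{(j)},\dots,x_N^{(j)}\big)=\tau\big(Q(x_1,\dots,x_N)\big).
\]
\end{theorem}

Neither separability nor factoriality is required here. Indeed, $\tau$ lifts to a trace on an algebra with the weak expectation property, such a trace is amenable, and \cite[Theorem 6.2.7]{BO08} supplies the matrices.

\section{Transference via cocycles and moments}

This section contains the proof of Theorem~\ref{thm:main}. We begin with the scalar fact on which it rests.

\begin{lemma}\label{lem:moments}
Let $z\in\cM$ satisfy $\|z\|_2<\infty$, and let $1\le p\le\infty$.
\begin{enumerate}
\item The value $\|z\|_p$ depends only on the moments $\tau((z^*z)^n)$, $n\ge1$.
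\item It equals the supremum of $|\ip zy|$ over all $y=zP(z^*z)$ with $P$ a polynomial and $\|y\|_q\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma(E)=\tau(\one_E(|z|))$ for Borel sets $E\subset(0,\infty)$, so that $\|z\|_p=\|t\|_{L_p(\sigma)}$. The measure $t^2\dd\sigma(t)$ is finite and has bounded support. Its integral against $t^{2n-2}$ is $\tau((z^*z)^n)$. Even polynomials are dense in $C[0,R]$ for every $R$, so these numbers determine $\sigma$. This proves (1).

For $y=zP(z^*z)$ and the odd polynomial $\phi(t)=tP(t^2)$, we have
\[
\|y\|_q=\|\phi\|_{L_q(\sigma)},\qquad \ip zy=\int t\,\overline{\phi(t)}\dd\sigma(t).
\]
By H\"older's inequality and its converse, $\|t\|_{L_p(\sigma)}$ is the supremum of $|\int t\overline\phi\dd\sigma|$ over the unit ball of $L_q(\sigma)$, and it suffices to take $\phi\in C_c(0,\infty)$. Given such a $\phi$, choose even polynomials $Q_j$ tending to $t^{-3}\phi$ uniformly on $[0,\|z\|_\infty]$. Since $t^3\in L_1(\sigma)\cap L_\infty(\sigma)$, the odd polynomials $t^3Q_j$ tend to $\phi$ in both $L_1(\sigma)$ and $L_q(\sigma)$. This proves (2).
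\end{proof}

We now bring in the cocycle. Put $A_{g,h}=\{x\in X:\alpha(g,x)=h\}$. The function $c_g\colon x\mapsto\lambda_{\alpha(g,x)}$ is a unitary in $L_\infty(X)\vnt\cL(H)$. Writing $u_g$ for $u_g\otimes1$, set
\[
w_g=u_gc_g=\sum_{h\in H}u_g\one_{A_{g,h}}\otimes\lambda_h\ \in\ (L_\infty(X)\rtimes_\theta G)\vnt\cL(H).
\]
Since $u_s^*c_gu_s$ is the function $x\mapsto\lambda_{\alpha(g,sx)}$, the identity \eqref{eq:cocycle} gives
\[
w_gw_s=u_{gs}\,(u_s^*c_gu_s)\,c_s=u_{gs}c_{gs}=w_{gs}.
\]
Thus $w$ is a unitary representation of $G$. It is strongly measurable because $\alpha$ is measurable.

Fix $k\ge1$, and let $\cA$ be the convolution $*$-algebra of bounded, compactly supported Borel functions $G\to\Mat_k$. Both $f\mapsto\lambda(f)$ and $f\mapsto w(f)$ are $*$-homomorphisms on $\cA$, being integrated forms of unitary representations.

\begin{proposition}\label{prop:w}
For $f,f'\in\cA$ and $m\in\ell_\infty(H)$,
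\begin{equation}\label{eq:pairing}
\sum_{h\in H}m(h)\,\ip{w(f)_h}{w(f')_h}=\ip{\lambda(\widetilde mf)}{\lambda(f')}.
\end{equation}
Moreover, $\|w(f)\|_p=\|\lambda(f)\|_p$ for all $1\le p\le\infty$.
\end{proposition}

\begin{proof}
The Fourier coefficients of $w(f)$ are $w(f)_h=\int_Gf(g)\otimes u_g\one_{A_{g,h}}\dd g$. By \eqref{eq:plancherel},
\[
\ip{w(f)_h}{w(f')_h}=\int_G\tr\big(f'(g)^*f(g)\big)\,\mu(A_{g,h})\dd g.
\]
Multiply by $m(h)$ and sum over $h$. Since $\sum_h\mu(A_{g,h})=1$ and $\sum_hm(h)\mu(A_{g,h})=\widetilde m(g)$, Fubini's theorem gives \eqref{eq:pairing}.

For $m=1$, formulas \eqref{eq:pairing} and \eqref{eq:parseval} show that $w(f)$ is square integrable and that $\ip{w(f)}{w(f')}=\ip{\lambda(f)}{\lambda(f')}$. Now $\tau((z^*z)^n)=\ip{z(z^*z)^{n-1}}{z}$, and $z(z^*z)^{n-1}$ comes from the same element of $\cA$ whether $z=w(f)$ or $z=\lambda(f)$. Hence $w(f)$ and $\lambda(f)$ have the same moments, and Lemma~\ref{lem:moments}(1) applies.
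\end{proof}

The left side of \eqref{eq:pairing} is estimated by a second comparison of moments.

\begin{lemma}\label{lem:qwep}
Let $\cM$ be QWEP, and let $C=\|T_m\|_{\cb(L_p(\cL(H)))}<\infty$. If $a,b\in\cM\vnt\cL(H)$ are square integrable and $\|a\|_p,\|b\|_q<\infty$, then
\begin{equation}\label{eq:bilinear}
\Big|\sum_{h\in H}m(h)\,\ip{a_h}{b_h}\Big|\le C\|a\|_p\|b\|_q.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:parseval}, the left side is continuous in $a$ and $b$ for the $L_2$-norm. As $e$ increases through the finite-trace projections of $\cM$, the compressions of $a$ and $b$ by $e\otimes1$ converge to $a$ and $b$ in $L_2$. Compression increases no $L_r$-norm. We may therefore replace $\cM$ by $e\cM e$. Both sides of \eqref{eq:bilinear} scale linearly with the trace, so we may assume $\tau(1)=1$.

By Kaplansky's density theorem, $a$ is an $L_2$-limit of finite Fourier sums of operator norm at most $\|a\|_\infty$. These also converge in $L_r$ for every $r<\infty$. The same holds for $b$, so we may assume that $a$ and $b$ are finite sums. By H\"older's inequality, it remains to prove that
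\begin{equation}\label{eq:finite}
\Big\|\sum_hm(h)\,a_h\otimes\lambda_h\Big\|_p\le C\,\Big\|\sum_ha_h\otimes\lambda_h\Big\|_p .
\end{equation}

If the $a_h$ are matrices, \eqref{eq:finite} is the definition of $C$. For $p=\infty$, the general case follows by compressing the $a_h$ to finite-dimensional subspaces of the Hilbert space on which $\cM$ acts.

For $p<\infty$, apply Theorem~\ref{thm:kirchberg} to the finitely many nonzero $a_h$, and put $a^{(j)}=\sum_ha_h^{(j)}\otimes\lambda_h$. These operators are uniformly bounded. The moment
\[
\tau\big((a^*a)^n\big)=\sum_{h_1^{-1}h_2\cdots h_{2n-1}^{-1}h_{2n}=e_H}\tau\big(a_{h_1}^*a_{h_2}\cdots a_{h_{2n-1}}^*a_{h_{2n}}\big)
\]
is the trace of a $*$-polynomial in the $a_h$, so it is the limit of the corresponding moments of $a^{(j)}$. Approximating $t^{p/2}$ uniformly by polynomials on a bounded interval, we get $\|a^{(j)}\|_p\to\|a\|_p$. The same argument applies to the coefficients $m(h)a_h^{(j)}$. Thus \eqref{eq:finite} passes to the limit from the matrix case.
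\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $C=\|T_m\|_{\cb(L_p(\cL(H)))}$ is finite. Let $f,f'\in\cA$ satisfy $\|\lambda(f)\|_p,\|\lambda(f')\|_q<\infty$. Apply Lemma~\ref{lem:qwep} to $\cM=\Mat_k\otimes(L_\infty(X)\rtimes_\theta G)$, $a=w(f)$ and $b=w(f')$. By Proposition~\ref{prop:w}, the result is
\begin{equation}\label{eq:final}
\big|\ip{\lambda(\widetilde mf)}{\lambda(f')}\big|\le C\,\|\lambda(f)\|_p\,\|\lambda(f')\|_q .
\end{equation}
The operator $z=\lambda(\widetilde mf)$ lies in the $*$-algebra $\lambda(\cA)$, and hence so does every $zP(z^*z)$. Lemma~\ref{lem:moments}(2) therefore turns \eqref{eq:final} into
\[
\|\lambda(\widetilde mf)\|_p\le C\|\lambda(f)\|_p .
\]
Since $k$ was arbitrary, the theorem follows.
\end{proof}

\begin{remark}
For $p=\infty$, inequality \eqref{eq:final} also provides the weak* continuous extension of $T_{\widetilde m}$. Read as a bound in $f'$, it shows that the multiplier with symbol $\overline{\widetilde m}$ has completely bounded norm at most $C$ on $L_1(\cL(G))$, and one takes the adjoint. The QWEP hypothesis was not used in this case, in agreement with \cite{Jol15}.
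\end{remark}

\begin{remark}
Some form of Lemma~\ref{lem:qwep} is implicit in any proof of the theorem. Let $X$ be a point, let $G=K\times H$ with $K$ and $H$ countable and hyperlinear, and let $\alpha$ be the projection onto $H$. Then $T_{\widetilde m}=\id_{\cL(K)}\otimes T_m$, so Theorem~\ref{thm:main} contains \eqref{eq:finite} for $\cM=\cL(K)$.
\end{remark}

\section{Application to lattices}\label{sec:lattice}

The following consequence and its derivation are from \cite{WXY25}. Here $|\cdot|$ denotes Haar measure.

\begin{corollary}
Let $\Gamma$ be a hyperlinear lattice in $G$, and let $\Omega$ be a Borel set with $G=\bigsqcup_{\gamma\in\Gamma}\Omega\gamma$. For $m\in\ell_\infty(\Gamma)$ put
\[
\widetilde m(g)=\frac1{|\Omega|}\sum_{\gamma\in\Gamma}m(\gamma)\,|g\Omega\cap\Omega\gamma| .
\]
Then $\|T_{\widetilde m}\|_{\cb(L_p(\cL(G)))}\le\|T_m\|_{\cb(L_p(\cL(\Gamma)))}$ for all $1\le p\le\infty$.
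\end{corollary}

\begin{proof}
Identify $\Omega$ with $G/\Gamma$, and define $\alpha(g,x)\in\Gamma$ by $gx\in\Omega\,\alpha(g,x)$. This is a cocycle with $A_{g,\gamma}=\Omega\cap g^{-1}\Omega\gamma$, so it induces the stated symbol. The crossed product is isomorphic to $\cL(\Gamma)\vnt B(L_2(\Omega))$ by \cite[Theorem X.4.12]{Tak03}. It is QWEP because $\Gamma$ is hyperlinear \cite{Oza04}, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
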